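\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fg}{\widehat{\mathfrak g}}
\newcommand{\F}{\mathcal F}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\End}{End}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
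\newtheorem{lem}[theorem]{Lemma}

\begin{document}

\title{Simplicity of Weyl modules and associated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arakawa, Jiang and Moreau showed that the associated variety of the simple affine vertex algebra $L_k(\g)$ detects the simplicity of the vacuum module. We extend their theorem to all Weyl modules and make it quantitative. For every level $k$ and every dominant weight $\lambda$, we decide whether the associated variety of $L_k(\lambda)$ is $\g^*$, and we compute its multiplicity by Lusztig's character formula for quantum groups. We also show that, at non-critical levels, this variety depends only on the annihilator of $L_k(\lambda)$, although it can be smaller than the variety defined by the annihilator.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a module over a vertex algebra $V$, with fields $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$, and set
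$$R_M=M/C_2(M),\qquad C_2(M)=\operatorname{span}_\C\{a_{(-2)}m\mid a\in V,\ m\in M\}.$$
The operators $a_{(-1)}$ make $R_M$ a module over Zhu's $C_2$-algebra $R_V$. Its support $X_M$ is the \emph{associated variety} of $M$ \cite{A1,A2}.

Take for $V$ the universal affine vertex algebra $V^k(\g)$ of a complex simple Lie algebra $\g$, so that $R_V=\C[\g^*]$. We identify $\g^*$ with $\g$ and fix a Cartan subalgebra $\h$. For $\lambda$ in the set $P_+$ of dominant integral weights, let $E_\lambda$ be the simple $\g$-module, $V^k(\lambda)$ the Weyl module induced from it, and $L_k(\lambda)$ the simple graded quotient of $V^k(\lambda)$. If $M$ is one of these two modules, or any ordinary module (see \S\ref{sub:ordinary}), then $R_M$ is a coherent sheaf on $\g^*$. We write $M(x)$ for its fibre at $x$ and $\rk M$ for its generic rank. Thus $\rk M$ is the multiplicity of $\g^*$ in $X_M$.

Arakawa, Jiang and Moreau \cite{AJM} proved that $V^k(\g)=V^k(0)$ is simple exactly when $L_k(\g)=L_k(0)$ has associated variety $\g^*$. Our purpose is to treat every $\lambda\in P_+$, and to compute the multiplicity as well.

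Set $\kappa=k+h^\vee$. If $\kappa\in\Q\setminus\{0\}$, write for each root $\alpha$
$$\frac{2|\kappa|}{(\alpha|\alpha)}=\frac{p_\alpha}{p'_\alpha},\qquad p_\alpha,p'_\alpha\in\Z_{\geq1}\text{ coprime},$$
where long roots have squared length $2$. With $\alpha_i$ the simple roots and $\varpi_i$ the fundamental weights, put $\tau=\sum_i(p_{\alpha_i}-1)\varpi_i$. Every $\mu\in P_+$ is uniquely a sum $\mu_0+\mu_1$ with $\mu_0,\tau-\mu_0\in P_+$ and $\mu_1\in\sum_i\Z_{\geq0}\,p_{\alpha_i}\varpi_i$. Set
$$\hat\mu=2\tau+w_0\mu_0+\mu_1,$$
where $w_0$ is the longest element of the Weyl group $W$. The map $\mu\mapsto\hat\mu$ is a bijection from $P_+$ onto $\tau+P_+$.

Finally, let $\chi_\mu$ be the finite combination of Weyl characters given by Lusztig's formula \eqref{eq:chi}. Where the Kazhdan--Lusztig equivalence \cite{KL} applies, $\chi_\mu$ is the character of the simple module of highest weight $\mu$ over the quantum group at the corresponding root of unity. We shall not use this interpretation.

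\begin{theorem}\label{Th:main}
Let $k\in\C$ and $\lambda\in P_+$.
\begin{enumerate}
\item $V^k(\lambda)$ is simple if and only if $\rk L_k(\lambda)=\dim E_\lambda$.
\item $X_{L_k(\lambda)}=\g^*$ if and only if either $\kappa\notin\Q_{\geq0}$, or $\kappa\in\Q_{>0}$ and $\lambda\in\tau+P_+$. Otherwise $X_{L_k(\lambda)}$ contains no regular semisimple element.
\item For every regular $x\in\h$, the $\h$-module $L_k(\lambda)(x)$ has dimension $\rk L_k(\lambda)$, and its character is
$$\begin{cases}
\ch E_\lambda&\text{if }\kappa\notin\Q,\\
\chi_\lambda&\text{if }\kappa\in\Q_{<0},\\
\chi_\mu&\text{if }\kappa\in\Q_{>0}\text{ and }\lambda=\hat\mu,\\
0&\text{in all other cases.}
\end{cases}$$
\end{enumerate}
\end{theorem}

For $\lambda=0$, part (1) is the theorem of \cite{AJM}, and part (2) then gives back the simplicity criterion of Gorelik and Kac \cite{GK}. For other weights the variety alone does not detect simplicity. For example, if $\g=\mathfrak{sl}_2$, $\kappa=p/p'>0$ and $\dim E_\lambda=mp+r$ with $0\leq r<p$, then $\rk L_k(\lambda)=m(p-r)$.

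Let us recall what is known in the vacuum case. The variety $X_{L_k(\g)}$ is a nilpotent orbit closure at admissible levels \cite{A2}, and it can be the closure of a sheet \cite{AM}. Shan, Yan and Zhao \cite{SYZ} conjectured a description of it in simply-laced types, and type $A$ is treated in \cite{TA}. Adamovi\'c, Dai and Sun \cite{ADS} classified the levels for which it lies in the nilpotent cone. Together with \cite{AJM}, their Lemma 2.1 also excludes regular semisimple elements from the varieties of proper quotients of $V^k(\g)$ at non-critical levels. To our knowledge, Theorem \ref{Th:main} is new for general $\lambda$.

The proof starts from the following freeness property. Write $\fg$ for the affine Kac--Moody algebra of $\g$, and $\n=t^{-1}\g[t^{-1}]$. The fibre $M(x)$ makes sense for any $\fg$-module, see \eqref{eq:fibre}.

\begin{theorem}\label{Th:free}
Let $M$ be any $\fg$-module of level $k\ne-h^\vee$, and let $x$ be regular semisimple. Vectors of $M$ with linearly independent images in $M(x)$ are linearly independent over $U(\n)$.
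\end{theorem}

We prove it by degenerating $\fg$ to a free field algebra. It is close to Fedorov's identification of irregular induced modules with Wakimoto modules \cite{Fed}. It implies that $\rk M$ can be read off from the graded dimension of $M$, in analogy with the relation between Whittaker vectors and associated varieties for $\g$-modules \cite{Mat}. We then compare the levels $k$ and $-k-2h^\vee$, using the character formulas of Kashiwara and Tanisaki \cite{KT} and an identity of Soergel \cite{Soe}.

This comparison requires some control of annihilators. One always has $X_M\subset X_{V^k(\g)/\Ann M}$, and it is natural to ask whether equality holds. Our last result answers this question.

\begin{theorem}\label{Th:ann}
Let $k\neq-h^\vee$, and let $M$ be an ordinary module.
\begin{enumerate}
\item $X_M=\g^*$ if and only if $\Ann M=0$.
\item If $M$ is simple, then $V^k(\g)/\Ann M$ has a minimal nonzero ideal $J$, and $X_M=X_J$ for any such $J$. In particular, $X_M$ depends only on $\Ann M$.
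\item For $\g=\mathfrak{sp}_4$ and $k=-1$, there is a simple ordinary module $M$ with $X_{L_k(\g)}\not\subset X_M$. In particular, $X_M\neq X_{V^k(\g)/\Ann M}$.
\end{enumerate}
\end{theorem}

The ideal $J$ plays a role similar to that of Duflo involutions in the study of tensor ideals \cite{CEO}. We do not obtain an explicit description of $X_{L_k(\lambda)}$ when it is smaller than $\g^*$.

Section \ref{sec:notation} fixes the notation and collects the multiplicity formulas that we need. Theorems \ref{Th:main}, \ref{Th:free} and \ref{Th:ann}(1) are proved in Section \ref{sec:proof}, and the rest of Theorem \ref{Th:ann} in Section \ref{sec:ann}.

\section{Ordinary modules and their associated varieties}\label{sec:notation}

\subsection{Ordinary modules}\label{sub:ordinary}
Write $a(n)=a\otimes t^n$ for $a\in\g$. On a module of level $k$,
$$[a(m),b(n)]=[a,b](m+n)+km\,\delta_{m+n,0}(a|b).$$
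From now on $V=V^k(\g)$, $U=U(\n)$ and $\n_2=t^{-2}\g[t^{-1}]$.

By an \emph{ordinary module} we mean a finitely generated $\fg$-module $M=\bigoplus_{n\geq0}M_n$ of level $k$ such that $\dim M_n<\infty$ and $a(m)M_n\subset M_{n-m}$. It is a $V$-module, and it is finitely generated over $U$. We set $\dim_qM=\sum_n(\dim M_n)q^n$. Submodules and ideals are always understood to be graded. Up to a shift, the simple ordinary modules are the $L_k(\lambda)$ with $\lambda\in P_+$.

The annihilator $\Ann M$ is the ideal of all $a\in V$ with $Y(a,z)M=0$, and $M$ is \emph{faithful} if it is zero. For an ideal $I$, we write $I\cdot M$ for the submodule spanned by the $a_{(n)}m$ with $a\in I$.

Suppose that $\kappa\ne0$. By the Sugawara construction, submodules of $V$ are ideals. Moreover, if $L_k(\mu)$ is a subquotient of $V^k(\nu)$ with lowest degree $n$, then
\begin{equation}\label{eq:casimir}
2\kappa n=|\mu+\rho|^2-|\nu+\rho|^2,
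\end{equation}
where $\rho=\sum_i\varpi_i$. Hence all Weyl modules are simple if $\kappa\notin\Q$. If $\kappa\in\Q_{<0}$, then $V$ is simple, and the matrix $[V^k(\nu):L_k(\mu)]$ is unitriangular when weights are ordered by $|\mu+\rho|$.

\subsection{Fibres and associated varieties}
We have $C_2(M)=\n_2M$, and $a\in\g\subset\C[\g^*]$ acts on $R_M$ as $a(-1)$ \cite{A2}. For $x\in\g$, set
$$a[n]=a(n)-\delta_{n,-1}(x|a).$$
The $a[n]$ with $n<0$ generate an ideal $\m_x$ of codimension one in $U$, and
\begin{equation}\label{eq:fibre}
M(x)=M/\m_xM.
\end{equation}
This is a right exact functor of $M$. For $x\in\h$ it takes values in $\h$-modules, and $V^k(\nu)(x)\cong E_\nu$.

If $M$ is ordinary, then $X_M=\{x\mid M(x)\neq0\}$ is a closed cone, stable under the adjoint group. For $a\in V$, the operator $a_{(-1)}$ acts on $R_M$ as the image $\bar a\in\C[\g^*]$ of $a$. Therefore
\begin{equation}\label{eq:incl}
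X_M\subset X_{V/\Ann M}.
\end{equation}

\subsection{Kazhdan--Lusztig multiplicities}
Let $\kappa\in\Q\setminus\{0\}$ and $k_\pm=-h^\vee\pm|\kappa|$. At both levels $k_\pm$, the integral Weyl group of an integral weight acts on $\rho$-shifted weights as the group $W_p$ generated by the reflections in the hyperplanes $\langle\,\cdot\,,\alpha^\vee\rangle\in p_\alpha\Z$. This is the affine Weyl group of the root system $\{p_\alpha\alpha\}$. We view it as a Coxeter group with fundamental alcove
$$A=\{\nu\mid 0<\langle\nu,\alpha^\vee\rangle<p_\alpha\text{ for all }\alpha>0\},$$
and denote its Kazhdan--Lusztig polynomials by $P_{y,w}$. Let $W^+$ be the set of $w\in W_p$ such that $wA$ lies in the dominant chamber.

Fix an integral weight $\nu_0\in\bar A$. If $\mu\in P_+$ and $\mu+\rho\in W_p\nu_0$, the elements $w$ with $w\nu_0=\mu+\rho$ all lie in $W^+$. The shortest one $w_-(\mu)$ and the longest one $w_+(\mu)$ are characterized by
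$$\mu+\rho\pm\varepsilon\rho\in w_\pm(\mu)A\quad\text{for small }\varepsilon>0.$$
For $u,w\in W^+$, set
$$m(u,w)=(-1)^{\ell(w)-\ell(u)}P_{w_0u,w_0w}(1),\qquad n(u,w)=\sum_{y\in W}(-1)^{\ell(y)}P_{yu,w}(1).$$
We agree that $E_\nu$ and $V^k(\nu)$ are zero if $\nu+\rho$ lies on a wall of the dominant chamber. Lusztig's formula is
\begin{equation}\label{eq:chi}
\chi_\mu=\sum_{u\in W^+}m(u,w_-(\mu))\,\ch E_{u\nu_0-\rho}.
\end{equation}

We use the following three facts.
\begin{enumerate}
\item[(a)] For $w\in W^+$, the sum $\sum_{u\in W^+}m(u,w)\ch V^{k_-}(u\nu_0-\rho)$ equals $\ch L_{k_-}(\mu)$ if $w=w_-(\mu)$. It is zero if $w$ is not of this form.
\item[(b)] $[V^{k_+}(u\nu_0-\rho):L_{k_+}(\lambda)]=n(u,w_+(\lambda))$ for $u\in W^+$ and $\lambda+\rho\in W_p\nu_0$. At both levels, multiplicities between different $W_p$-orbits vanish.
\item[(c)] Let $\Pi=\{\nu\mid0<\langle\nu,\alpha_i^\vee\rangle<p_{\alpha_i}\text{ for all }i\}$. For $w\in W^+$, choose $\gamma\in\sum_i\Z p_{\alpha_i}\varpi_i$ with $wA\subset\gamma+\Pi$, and define $\hat w\in W^+$ by
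$$\hat w\nu=\gamma+2(\tau+\rho)+w_0(w\nu-\gamma)\quad\text{for all }\nu.$$
Then $\sum_{w\in W^+}n(u,\hat w)\,m(z,w)=\delta_{u,z}$ for all $u,z\in W^+$.
\end{enumerate}
Facts (a) and (b) are \cite[Theorem 1.1]{KT}, inverted in case (b), with the character of a Weyl module written as an alternating sum of Verma characters. The vanishing in (a) comes from the identity $P_{z,y}=P_{zs,y}$ for a simple reflection $s$ with $ys<y$. Fact (c) is \cite[Theorem 5.1]{Soe} at $v=1$.

\begin{lem}\label{lem:duality}
For $\mu,\nu\in P_+$ we have $[V^{k_+}(\nu):L_{k_+}(\hat\mu)]=[V^{k_-}(\nu):L_{k_-}(\mu)]$. Moreover, $V^{k_+}(\tau)$ is simple.
\end{lem}

\begin{proof}
For $w=w_-(\mu)$ we have $\gamma=\mu_1$ in (c). The affine map $\hat ww^{-1}$ sends $\mu+\rho-\varepsilon\rho$ to $\hat\mu+\rho+\varepsilon\rho$. So $\hat\mu+\rho=\hat w\nu_0$ and $\hat w=w_+(\hat\mu)$. We may assume that $\nu+\rho=u\nu_0$ with $u\in W^+$. The left side is then $n(u,\hat w)$ by (b), and so is the right side by (a) and (c).

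Let $L_{k_+}(\lambda)$ occur in $V^{k_+}(\tau)$. Then $\lambda+\rho\in W_p(\tau+\rho)\subset\sum_i\Z p_{\alpha_i}\varpi_i$, so $\hat\lambda=\lambda$. Hence $L_{k_-}(\lambda)$ occurs in $V^{k_-}(\tau)$. Applying \eqref{eq:casimir} at both levels gives $|\lambda+\rho|=|\tau+\rho|$. Thus every simple subquotient of $V^{k_+}(\tau)$ starts in degree zero, and the module is simple.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Main strategy}
Suppose first that $\kappa=0$. The center of $V$ contains homogeneous elements $z_i$ of positive degree whose images $\bar z_i$ generate the invariant polynomials \cite{FF}. Each $(z_i)_{(-1)}$ is an endomorphism of positive degree of $L_k(\lambda)$, hence is zero. So $X_{L_k(\lambda)}$ lies in the nilpotent cone. In particular $L_k(\lambda)\ne V^k(\lambda)$, and Theorem \ref{Th:main} holds.

\emph{We assume from now on that $\kappa\neq0$.} We first show that the fibre at a regular semisimple point is an exact functor. Since we do not assume that our modules have finite length, we must then show that no rank is lost in an infinite composition series. This is where annihilators enter. A vanishing lemma and Lemma \ref{lem:duality} will finish the computation.

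\subsection{A filtration attached to a point}\label{sub:filtration}
Fix $x\in\g$. Let $\fl$ be the centralizer of $x$ if $x$ is semisimple, and let $\fl=0$ otherwise. Then $\g=\fl\oplus\fr$ with $\fr=\fl^\perp$. Give scalars the weight $0$, and set
$$\wt a[n]=-n\quad(a\in\fl),\qquad \wt a[n]=-n-\tfrac12\quad(a\in\fr).$$
For $a,b\in\fl\cup\fr$, every nonzero term on the right of
\begin{equation}\label{eq:bracket}
\big[a[m],b[n]\big]=[a,b][m+n]+\delta_{m+n,-1}(x|[a,b])+km\,\delta_{m+n,0}(a|b)
\end{equation}
has weight at least $\wt a[m]+\wt b[n]$.

Let $M$ be any $\fg$-module of level $k$. For $p\in\frac12\Z$, let $\F^pM$ be the span of the vectors $a_1[n_1]\cdots a_j[n_j]v$ with $j\geq0$, $v\in M$, $a_i\in\fl\cup\fr$, $n_i<0$ and $\sum_i\wt a_i[n_i]\geq p$. Thus $\F^pM=M$ for $p\leq0$, and $\F^{1/2}M=\m_xM$. We have
\begin{equation}\label{eq:compatible}
a[n]\,\F^pM\subset\F^{p+\wt a[n]}M\qquad(a\in\fl\cup\fr,\ n\in\Z).
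\end{equation}
This is clear for $n<0$. For $n\geq0$ it follows from \eqref{eq:bracket} by induction on $j$, the case $j=0$ being trivial since $\wt a[n]\leq0$.

Hence $a[n]$ acts with degree $\wt a[n]$ on $\gr M=\bigoplus_{p\geq0}\F^pM/\F^{p+1/2}M$. The negative modes generate $\gr M$ from its degree zero part $M(x)$.

Now suppose that $x\in\h$. For $a,b\in\fr$ and $u,u'\in\fl$, the relations \eqref{eq:bracket} become, on $\gr M$,
\begin{align*}
\big[a[m],b[n]\big]&=\delta_{m+n,-1}(x|[a,b]),\\
\big[u[m],a[n]\big]&=[u,a][m+n],\\
\big[u[m],u'[n]\big]&=[u,u'][m+n]+km\,\delta_{m+n,0}(u|u').
\end{align*}
The form $(x|[a,b])$ on $\fr$ is symplectic and $\fl$-invariant, so the modes of $\fr$ form a $\beta\gamma$-system. Its annihilation operators have negative degree, and the grading is bounded below. By the Stone--von Neumann theorem,
\begin{equation}\label{eq:split}
\gr M=\mathcal S\otimes M^x,
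\end{equation}
where $\mathcal S=S(t^{-1}\fr[t^{-1}])$ is the Fock module and $M^x$ is the common kernel of the $a[n]$ with $a\in\fr$, $n\geq0$.

The map $\fl\to\mathfrak{sp}(\fr)$ gives normally ordered quadratic currents $\theta(u)[m]$ on $\mathcal S$, of degree $-m$. They satisfy $\big[\theta(u)[m],a[n]\big]=[u,a][m+n]$, as well as the affine relations of $\fl$ for the form $-\frac12\tr_\fr(\ad u\,\ad u')$ \cite{FeFr}. The operators $u^\sharp[m]=u[m]-\theta(u)[m]$ commute with the $\beta\gamma$-system. They therefore act on $M^x$ and satisfy the affine relations for the form
\begin{equation}\label{eq:form}
B(u,u')=k(u|u')+\tfrac12\tr_\fr(\ad u\,\ad u')=\kappa(u|u')-\tfrac12\tr_\fl(\ad u\,\ad u').
\end{equation}

\begin{lem}\label{lem:independent}
Let $x\in\h$, and suppose that $B$ is nondegenerate on $\h$. Let $v_1,\dots,v_r\in M$ have linearly independent images in $M(x)$. Then the vectors $yy'v_i$ are linearly independent, where $y$ runs over the ordered monomials in the negative modes of a basis of $\fr$, and $y'$ over those of a basis of $\h$.
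\end{lem}

\begin{proof}
The negative modes of $\h$ commute, so we may replace $u(n)$ by $u[n]$ in $y'$. The $u^\sharp[n]$ with $u\in\h$, $n\neq0$, generate a nondegenerate Heisenberg algebra, whose annihilation operators kill $M(x)$. Hence $S(t^{-1}\h[t^{-1}])\otimes M(x)$ injects into $M^x$.

For $n<0$, the operator $\theta(u)[n]$ maps $\mathcal S$ into $\mathcal S_{>0}$. So $u[n]$ and $u^\sharp[n]$ agree on $\gr M/\mathcal S_{>0}\gr M\cong M^x$, and the symbols of the $y'v_i$ are linearly independent in this quotient. Since $\gr M$ is a free graded $\mathcal S$-module, the symbols of the $yy'v_i$ are linearly independent. A nontrivial relation among the vectors themselves would give one among the symbols, by taking its terms of lowest weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:free}]
Take for $\h$ the centralizer of $x$. Then $\fl=\h$, the form $B=\kappa(\,|\,)$ is nondegenerate, and the monomials $yy'$ of Lemma \ref{lem:independent} form a basis of $U$.
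\end{proof}

Apply the theorem to the vacuum vector of $V/I$, which spans every fibre. We see that $X_{V/I}$ has no regular semisimple element if $I\ne0$. By \eqref{eq:incl}, for ordinary $M$,
\begin{equation}\label{eq:easy}
\rk M>0\ \Longrightarrow\ M\text{ is faithful}.
\end{equation}

\begin{prop}\label{prop:rank}
Let $M$ be ordinary and $x$ regular semisimple. Then
$$\dim M(x)=\rk M=\lim_{q\to1^-}\frac{\dim_qM}{\dim_qV}.$$
Consequently $M\mapsto M(x)$ preserves short exact sequences of ordinary modules, and $\rk M\geq\sum_\lambda[M:L_k(\lambda)]\rk L_k(\lambda)$.
\end{prop}

\begin{proof}
Lift a basis of $M(x)$ to homogeneous vectors. By Theorem \ref{Th:free}, the lower limit of the ratio is at least $\dim M(x)$, which is at least $\rk M$.

Conversely, choose $\rk M$ homogeneous vectors spanning the generic fibre of $R_M$. Let $Z$ be the quotient of $M$ by the $U$-module they generate. Then $Z/\n_2Z$ is killed by a nonzero homogeneous polynomial $f$, of some degree $e>0$. Give $Z$ the Li filtration, whose $p$-th term is spanned by the $a_1(-n_1)\cdots a_j(-n_j)v$ with $n_i\geq1$ and $\sum_i(n_i-1)\geq p$. It is finite in each degree. The associated graded space is an $S(\n)$-module generated by $Z/\n_2Z$, hence a finitely generated $S(\n)/(f)$-module. So $\dim_qZ\leq C(1-q^e)\dim_qV$ for $0<q<1$, with $C$ constant. The upper limit of the ratio is therefore at most $\rk M$.

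The last two assertions follow from the additivity of $\dim_q$ and the right exactness of the fibre.
\end{proof}

\subsection{Use of vertex operators}
For a $\fg$-module $Q$, write $\Sing Q$ for the space of vectors killed by $t\g[t]$.

\begin{lem}\label{lem:socle}
Let $Q=V/\Ann L_k(\lambda)$. Then $\Sing Q$ embeds in $\End E_\lambda$, and $Q$ has a minimal nonzero ideal. Moreover, $V$ has a smallest nonzero ideal $I_{\min}$, and $X_{I_{\min}}=\g^*$.
\end{lem}

\begin{proof}
Send a homogeneous $a\in\Sing Q$ of degree $d$ to the action of $a_{(d-1)}$ on $E_\lambda$. The kernel $K$ of the resulting linear map is a $\g$-submodule. It is graded, since $L_0$ acts on $\Sing Q$ by a multiple of the Casimir element.

For $a\in K$ we have $[b(m),a_{(n)}]=(b(0)a)_{(m+n)}$. So the vectors $a_{(n)}v$ with $a\in K$ span a submodule of $L_k(\lambda)$, generated over $U$ by those with $v\in E_\lambda$. This submodule vanishes in degree zero, hence is zero. Thus $K=0$.

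Every nonzero ideal $I$ of $Q$ has $\Sing I\neq0$. Choose one with $\dim\Sing I$ minimal. The ideal generated by $\Sing I$ is then minimal.

At every non-critical level some Weyl module is simple, by \eqref{eq:casimir} and Lemma \ref{lem:duality}. It is faithful by \eqref{eq:easy}, so $V$ has a minimal nonzero ideal $I_{\min}$. If $a$ and $b$ are nonzero elements of two ideals, then $a_{(-1)}b$ lies in both. It is nonzero, because its symbol for the Li filtration is a product in the domain $S(\n)$. Hence $I_{\min}$ lies in every nonzero ideal. Finally, $I_{\min}$ is a simple ordinary module containing a free $U$-module, so its rank is positive by Proposition \ref{prop:rank}.
\end{proof}

The next argument is a variant of the Ward identities behind the bimodules of Frenkel and Zhu \cite{FZ}.

\begin{prop}\label{prop:transfer}
Let $M$ be ordinary, and let $J$ be a minimal nonzero ideal of $V/\Ann M$. Then $X_J\subset X_M$.
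\end{prop}

\begin{proof}
Let $H=\{v\in J\mid t^2\g[t]\,v=0\}$, and let $S(\g)=\C[\g^*]$ act on $H$ through the commuting operators $a(1)$. As $J$ is a simple ordinary module, its contravariant form identifies $H$ with the graded dual of $R_J$, twisted by the Chevalley anti-involution $\sigma$.

The map $\sigma$ preserves every adjoint orbit. Indeed, it fixes $\h$ pointwise, and it sends an $\mathfrak{sl}_2$-triple $(e,h,f)$, with $h\in\h$, centralizing some $s\in\h$, to the triple $(\sigma f,h,\sigma e)$, which also centralizes $s$. So $\Ann_{S(\g)}H$ has zero set $X_J$.

Let $\pi\colon M\to E=M/\bigoplus_{n>N}M_n$ be the projection. It is a map of $\g[t^{-1}]$-modules. For $v\in H$, set $\beta_v=\pi\circ Y(v,1)$, which is a finite sum on each vector of $M$. Take $N$ so large that $\beta_v\neq0$ for some $v$ of lowest degree in $J$. For $a\in\g$ and $\varphi\in\C[t^{-1}]$, the commutator formula gives
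\begin{equation}\label{eq:ward}
(a\otimes\varphi)\circ\beta_v-\beta_v\circ(a\otimes\varphi)=\varphi(1)\,\beta_{a(0)v}+\varphi'(1)\,\beta_{a(1)v}.
\end{equation}
So the kernel of $v\mapsto\beta_v$ is stable under all $a(0)$ and $a(1)$. If it were nonzero, it would meet $\Sing J$. It would then contain $\Sing J$, which is the lowest degree part of $J$ and a simple $\g$-module. This contradicts the choice of $N$, so $v\mapsto\beta_v$ is injective.

Let $a(-j)\in\n$ act on the $\g[t^{-1}]$-module $E^*\otimes M$ as $a\otimes(t^{-1}-1)^j$. The coinvariants of $\n_2$ for this action form an $S(\g)$-module $C$. By \eqref{eq:ward}, the pairing $\langle\xi\otimes m,v\rangle=\xi(\beta_vm)$ descends to $C\times H$ and satisfies $\langle fc,v\rangle=\langle c,fv\rangle$ for $f\in S(\g)$. By injectivity, $\Ann_{S(\g)}C$ kills $H$, so it vanishes on $X_J$. Since $X_J$ is a cone, the top degree forms of its elements vanish on $X_J$ too.

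Filter $C$ by the images of the spaces $E^*\otimes M_{\leq n}$. The leading term of $a\otimes(t^{-1}-1)^j$ is $1\otimes a(-j)$. Hence the associated graded module is a quotient of $E^*\otimes R_M$. It is therefore finitely generated, with support in $X_M$. This support is the zero set of the top degree forms of $\Ann_{S(\g)}C$, so it contains $X_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:ann}(1)]
One implication is \eqref{eq:easy}. For the other, apply Proposition \ref{prop:transfer} with $J=I_{\min}$.
\end{proof}

\begin{lem}\label{lem:additive}
If $M$ is ordinary and $x\in\h$ is regular, then
$$\ch M(x)=\sum_{\lambda\in P_+}[M:L_k(\lambda)]\,\ch L_k(\lambda)(x).$$
\end{lem}

\begin{proof}
We argue by induction on $\rk M$. The case $\rk M=0$ follows from Proposition \ref{prop:rank}, so let $\rk M>0$.

Since $M(x)$ is finite-dimensional, Zorn's lemma gives a submodule $K$ maximal among those that do not surject onto $M(x)$. The module $\bar M=M/K$ has positive rank, so $L=I_{\min}\cdot\bar M$ is nonzero. The quotient of $\bar M$ by any nonzero submodule has rank zero, and is killed by $I_{\min}$ by Theorem \ref{Th:ann}(1). Thus $L$ lies in every nonzero submodule of $\bar M$, and is simple. It surjects onto $\bar M(x)$, so $\rk L>0$.

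Choose a finitely generated submodule $M'\subset M$ whose image in $\bar M$ is $L$. Choose a finitely generated submodule $M''\subset M'\cap K$ having the same image in $M'(x)$ as $M'\cap K$. Then $(M'/M'')(x)=L(x)$. By Proposition \ref{prop:rank}, the other composition factors of $M'/M''$ have rank zero, so the formula holds for $M'/M''$. It holds for $M''$ and $M/M'$ by induction, and hence for $M$ by exactness.
\end{proof}

\subsection{A vanishing lemma}
For a highest weight module $L$ over $\fg$ with highest weight $\Lambda$, and for $\varepsilon>0$, set
$$D_L(\varepsilon)=\sum_\beta\dim L_{\Lambda-\beta}\;e^{-\varepsilon\operatorname{ht}\beta},$$
where $\operatorname{ht}$ is the height in the affine root lattice. The imaginary root $\delta$ has height $h$, the Coxeter number.

\begin{lem}\label{lem:vanishing}
Let $\kappa\in\Q_{>0}$ and $\lambda\in P_+$. Suppose that $\langle\lambda+\rho,\alpha^\vee\rangle<p_\alpha$ for some simple root $\alpha$. Then, for some constant $c$,
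\begin{equation}\label{eq:growth}
D_{L_k(\lambda)}(\varepsilon)/D_V(\varepsilon)=O\big(\varepsilon^{-c}e^{-\pi^2/(hp_\alpha p'_\alpha\varepsilon)}\big)\qquad(\varepsilon\to0),
\end{equation}
and $\rk L_k(\lambda)=0$.
\end{lem}

\begin{proof}
Write $p=p_\alpha$, $p'=p'_\alpha$ and $r=\langle\lambda+\rho,\alpha^\vee\rangle$. Consider the weights $\lambda'\in\h^*$ with $\langle\lambda'+\rho,\alpha^\vee\rangle=r$ and $\langle\lambda',\beta^\vee\rangle\notin\Q$ for all roots $\beta\neq\pm\alpha$. They are Zariski dense in the hyperplane defined by the first condition.

The integral real roots of such a weight at level $k$ are $\pm\alpha+p'\Z\delta$. The simple ones are $\alpha$ and $p'\delta-\alpha$, and the shifted weight takes the positive values $r$ and $p-r$ on their coroots. By \cite[Theorem 1]{KW}, the character of the simple module is the alternating sum of Verma characters over the infinite dihedral group. That is, it is the Verma character multiplied by
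$$\Big(\sum_{j\in p\Z}-\sum_{j\in r+p\Z}\Big)e^{-j\alpha-\frac{p'}{p}j(j-r)\delta}.$$

The dimension of a weight space of a simple highest weight module is the rank of the Shapovalov form. It cannot increase when $\lambda'$ specializes to $\lambda$. With $g(j)=j+\frac{hp'}{p}j(j-r)$, we get
$$\frac{D_{L_k(\lambda)}(\varepsilon)}{D_V(\varepsilon)}\leq\prod_{\beta>0}\big(1-e^{-\varepsilon\operatorname{ht}\beta}\big)^{-1}\Big(\sum_{j\in p\Z}-\sum_{j\in r+p\Z}\Big)e^{-\varepsilon g(j)},$$
the product being over the positive roots of $\g$. Let $g_0$ be the minimum of $g$ on the real line. By Poisson summation, each of the two sums is
$$e^{-\varepsilon g_0}\Big(\frac{\pi}{hpp'\varepsilon}\Big)^{1/2}\Big(1+O\big(e^{-\pi^2/(hpp'\varepsilon)}\big)\Big).$$
This proves \eqref{eq:growth}.

If the rank were positive, Theorem \ref{Th:free} would give a homogeneous weight vector generating a free $U$-module. The ratio in \eqref{eq:growth} would then have lower limit at least $1$, a contradiction.
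\end{proof}

\subsection{End of the proof of Theorem \ref{Th:main}}
Let $x\in\h$ be regular. If $V^k(\lambda)$ is simple, then $\rk L_k(\lambda)=\dim E_\lambda$. Conversely, if this equality holds, the surjection $E_\lambda\to L_k(\lambda)(x)$ is bijective. By Theorem \ref{Th:free}, the map $V^k(\lambda)=U\otimes E_\lambda\to L_k(\lambda)$ is then injective. This proves (1).

We turn to (3). The statement on dimensions is Proposition \ref{prop:rank}, and the case $\kappa\notin\Q$ is clear. Let $\kappa\in\Q\setminus\{0\}$. By fact (a), the $\chi_\mu$ are the unique solution of the unitriangular system
\begin{equation}\label{eq:system}
\ch E_\nu=\sum_{\mu\in P_+}[V^{k_-}(\nu):L_{k_-}(\mu)]\,\chi_\mu\qquad(\nu\in P_+).
\end{equation}
Lemma \ref{lem:additive}, applied to $V^{k_-}(\nu)$, shows that the characters $\ch L_{k_-}(\mu)(x)$ solve this system. So they are the $\chi_\mu$.

At level $k_+$, Lemma \ref{lem:vanishing} gives $L_{k_+}(\lambda)(x)=0$ for $\lambda\notin\tau+P_+$. Hence only the weights $\hat\mu$ contribute when Lemma \ref{lem:additive} is applied to $V^{k_+}(\nu)$. By Lemma \ref{lem:duality}, the characters $\ch L_{k_+}(\hat\mu)(x)$ also solve \eqref{eq:system}. This proves (3).

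Finally, $\chi_\mu\neq0$ by unitriangularity. So (2) follows from (3) and Proposition \ref{prop:rank}.\qed

\section{Annihilators and proof of Theorem \ref{Th:ann}}\label{sec:ann}

We now use the filtration of \S\ref{sub:filtration} at points which need not be regular semisimple.

\begin{lem}\label{lem:continuity}
Let $M$ be a simple ordinary module and $x\in X_M$. If an ideal $I$ of $V$ is contained in $\Ann M+\F^pV$ for all $p$, then $I\subset\Ann M$.
\end{lem}

\begin{proof}
We claim that
$$a_{(n)}\F^iM\subset\F^{i+p-n-1}M\qquad\text{for }a\in\F^pV.$$
It suffices to treat monomials $a$ in the $b[-m]$, of total weight $p$, and we use induction on their length. The case $a=\vac$ is clear. Let $a=b[-m]a'$. The $b[j]$ are the modes of the vector $b(-1)\vac-(x|b)\vac$. So $a_{(n)}$ is a locally finite linear combination of the products $b[j]\,a'_{(n-m-j)}$ and $a'_{(n-m-j)}b[j]$. The claim follows from \eqref{eq:compatible} and the induction hypothesis.

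Taking $p$ large, we obtain $I\cdot M\subset\m_xM\neq M$. As $M$ is simple, $I\cdot M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:ann}(2)]
The ideal $J$ exists by Lemma \ref{lem:socle}, and $X_J\subset X_M$ by Proposition \ref{prop:transfer}. Let $x\notin X_J$. Then $J=\m_x^jJ$ for all $j$. So the preimage of $J$ in $V$ lies in $\Ann M+\F^pV$ for all $p$. Since $J\neq0$, Lemma \ref{lem:continuity} shows that $x\notin X_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:ann}(3)]
Let $\g=\mathfrak{sp}_4$, with $\alpha_1$ short and $\alpha_2$ long, and let $k=-1$. Then
$$\kappa=2,\qquad h=4,\qquad p_{\alpha_1}=4,\qquad p_{\alpha_2}=2,\qquad p'_{\alpha_1}=p'_{\alpha_2}=1.$$
Write $L=L_k(\g)=V/N$. The centralizers of $\varpi_1$ and $\varpi_2$ are both isomorphic to $\C\oplus\mathfrak{sl}_2$. The form \eqref{eq:form} is nonzero on the center. On $\mathfrak{sl}_2$ it has level $0$ for $x=\varpi_1$ and level $2$ for $x=\varpi_2$.

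\emph{Step 1: $\varpi_2\notin X_L$.} Otherwise Lemma \ref{lem:independent} applies to the vacuum vector of $L$ with $x=\varpi_2$. Only the roots $\pm\alpha_1$ are missing from $\fr\oplus\h$, so
$$\frac{D_L(\varepsilon)}{D_V(\varepsilon)}\geq\prod_{n\geq1}\big(1-e^{-(4n-1)\varepsilon}\big)\big(1-e^{-(4n+1)\varepsilon}\big)=e^{-(\pi^2/12+o(1))/\varepsilon}.$$
But \eqref{eq:growth} with $\alpha=\alpha_2$ bounds this ratio by $O(\varepsilon^{-c}e^{-\pi^2/(8\varepsilon)})$, a contradiction.

\emph{Step 2: $\varpi_1\in X_L$.} By \cite[Theorem 1.1]{ADS}, the variety of $L_{-1}(\mathfrak{sp}_4)$ is not contained in the nilpotent cone; see also the free field realization in \cite{AP}. So it contains a nonzero semisimple element. This element is not regular, by Theorem \ref{Th:main}(2), and hence is conjugate to a multiple of $\varpi_1$ or $\varpi_2$. Step 1 excludes the second case.

\emph{Step 3: choice of $M$.} By Step 1, some $a\in N$, homogeneous of degree $d$, has $\bar a(\varpi_2)\neq0$. The diagonal matrix coefficient of $a_{(d-1)}$ at the highest weight vector of $L_k(\lambda)$ is a polynomial in $\lambda$ with leading form $\bar a(\lambda)$, by the description of the Zhu algebra in \cite{FZ}. So $N$ does not annihilate $M=L_k(n\varpi_2)$ for large $n$. On the other hand $n\varpi_2\notin\tau+P_+$, so $M$ is not faithful, by Theorems \ref{Th:main}(2) and \ref{Th:ann}(1). Thus $I=\Ann M$ satisfies $0\neq I\subsetneq N$.

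\emph{Step 4: $\varpi_1\notin X_M$.} Take $x=\varpi_1$. By the PBW theorem, $\F^pV$ has a basis consisting of the ordered monomials of weight at least $p$. So the filtration of $V$ is separated, and \eqref{eq:split} reads
$$\gr V=\mathcal S\otimes\mathcal H\otimes V^0(\mathfrak{sl}_2),$$
where $\mathcal H$ is the simple Heisenberg vacuum module attached to the center of $\fl$.

For the induced filtrations, $\gr I$ and $\gr N$ are nonzero submodules of $\gr V$. They are proper, since $N\subset\m_xV$ by Step 2. Each is therefore the tensor product of $\mathcal S\otimes\mathcal H$ with a nonzero proper submodule of $V^0(\mathfrak{sl}_2)$.

There is only one such submodule. Indeed, the Weyl module of $\widehat{\mathfrak{sl}}_2$ of level $0$ with two-dimensional top is simple by Lemma \ref{lem:duality}, and faithful by \eqref{eq:easy}. So Lemma \ref{lem:socle} gives $\dim\Sing V^0(\mathfrak{sl}_2)\leq4$. This space is then the sum of the components of degree $0$ and $1$. Any nonzero proper submodule contains the component of degree $1$, and hence is the augmentation ideal.

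Thus $\gr I=\gr N$, and $N\subset I+\F^pV$ for all $p$. Since $N\not\subset I$, Lemma \ref{lem:continuity} gives $\varpi_1\notin X_M$. On the other hand $\varpi_1\in X_L\subset X_{V/\Ann M}$, which completes the proof.
\end{proof}

\end{document}
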